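\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pn}{\mathcal{P}}

\begin{document}

\title[Transition densities of self-similar Markov processes]{Existence, smoothness and series expansions of the transition densities of positive self-similar Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{L\'evy processes, self-similarity, exponential functionals, transition densities, Bernstein-gamma functions, Wright hypergeometric functions}

\begin{abstract}
We show that a positive self-similar Markov process has transition densities if and only if the underlying L\'evy process has an absolutely continuous potential measure and is not a compound Poisson process with drift. No assumption is made on the jumps, and the L\'evy process itself may have no density at any time. For one-sided processes we then obtain a necessary and sufficient condition, of Hartman--Wintner type, for smoothness of the densities. It depends on the number and size of the small jumps and not on their arithmetic. We also characterize the exponents $\psi$ for which
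\[
p_t(x,y)=\sum_{k=0}^\infty\frac{x^k}{\psi(1)\cdots\psi(k)}\,\frac{\partial^k}{\partial t^k}\nu_t(y)\qquad\text{for all }t,x>0,
\]
in $L^2(dy)$, where $\nu_t$ is the entrance law. This extends Patie's series of Wright functions for self-similar branching processes with immigration. Finally, we find the exact time at which the eigenfunction expansion of the associated Ornstein--Uhlenbeck semi-group starts to converge.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Lamperti \cite{Lamperti}, a positive self-similar Markov process $X$ (for short pssMp) is the exponential of a L\'evy process $\xi$, evaluated at the inverse of its exponential functional. This describes the paths of $X$, but it gives little access to the law of $X$ at a fixed time. The semi-group has been computed in a few cases: Bessel processes, the saw-tooth processes of Carmona et al.~\cite{CPY}, killed stable processes \cite{KK}, and the self-similar continuous state branching processes with immigration. For the last family, Patie \cite{Patie} obtained the transition density as a series of Wright hypergeometric functions and deduced the law of the corresponding exponential functionals.

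The law of the exponential functional has since been described for every L\'evy process by Patie and Savov \cite{PS18}; see the survey \cite{MS}. Less is known about the semi-group. For processes without positive jumps, the memoir \cite{PS21} gives an eigenfunction expansion and the smoothness of the heat kernel of the associated Ornstein--Uhlenbeck process. These results hold for certain classes of exponents and, in general, beyond a threshold time. Spectral representations in $L^2$ for two-sided jumps are given in \cite{PSar}, and moments are studied in \cite{BYmom,CLP}. To our knowledge, no necessary and sufficient condition was available for the existence or for the smoothness of the densities. For L\'evy processes such questions go back to Hartman and Wintner \cite{HW}, see \cite{Hawkes,KS}, and for L\'evy-driven Ornstein--Uhlenbeck processes they were answered in \cite{BK}.

In this paper we first settle the existence problem for all pssMp. Apart from the atom carried by the path with no jump, the law of $\log X_t$ is always absolutely continuous with respect to the \emph{potential} measure of $\xi$. Thus $X$ can have densities even though no $\xi_t$ has one.

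We then turn to one-sided processes. Let $\psi$ be the Laplace exponent, $\sigma$ the Gaussian coefficient and $\Pi$ the L\'evy measure, and put
\begin{equation}\label{eq:h}
h(v)=\sigma^2v^2+\int(1\wedge v^2r^2)\,\Pi(dr).
\end{equation}
Let $\omega(u)$ be the solution of $\omega+\psi(\omega)=u$. We prove that the densities are smooth, with square integrable derivatives, if and only if
\begin{equation}\tag{S}\label{S}
\lim_{u\to\infty}\frac1{\log u}\int_{\omega(u)}^u\frac{h(v)}{\psi(v)}\,dv=\infty .
\end{equation}
They are given by an everywhere convergent power series in the starting point if and only if
\begin{equation}\tag{E}\label{E}
\lim_{u\to\infty}\frac1u\int_0^u\frac{h(v)}{v}\,dv=\infty .
\end{equation}
No regular variation is assumed, and both statements hold at all positive times. We also show that the threshold time of \cite{PS21} cannot be lowered.

The proofs rest on two ideas. For existence, we move one jump of $\xi$ in time, which changes the exponential functional but not the terminal value. Moving jump times is a classical device, used for instance in the study of the integrals of \cite{BLM}. For the one-sided results, we write the Mellin transform of $X_t$ as a Barnes integral of Bernstein-gamma functions. Deforming the contour gives upper bounds, and testing against a suitable wave packet shows that they are sharp.

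Section \ref{sec:rec} collects notation and estimates. Existence is treated in Section \ref{sec:ac}, smoothness in Section \ref{sec:sm} and the two expansions in Section \ref{sec:se}. Section \ref{sec:rem} contains examples and says what is left open.

\section{Recalls and preliminary results}\label{sec:rec}

\subsection{Self-similar positive Markov processes}
Let $\xi$ be a real L\'evy process started at $0$, possibly killed at an independent exponential time $\zeta$. Put
\[
I_s=\int_0^{s\wedge\zeta}e^{\xi_r}dr,\qquad \tau(t)=\inf\{s;\ I_s>t\}.
\]
The pssMp started at $x>0$ is $X_t=x\exp(\xi_{\tau(t/x)})$, for $t<xI_\zeta$. It has index $1$. Every pssMp of positive index is a power of such a process \cite{Lamperti}, so this normalization costs nothing. The semi-group $P_t(x,dy)$, which is sub-Markovian on $(0,\infty)$, satisfies
\begin{equation}\label{eq:sc}
P_t(x,B)=P_{t/x}(1,B/x)=P_1(x/t,B/t).
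\end{equation}
We write $p_t(x,y)$ for its density when there is one. The semi-groups attached to $\xi$ and $-\xi$ are in duality with respect to the Lebesgue measure \cite{BYent}.

\subsection{One-sided exponents}\label{sec:one}
Suppose that $\xi$ has no positive jumps and that its paths are not non-increasing. Let $\psi_0(z)=\log\E[e^{z\xi_1};1<\zeta]$ and let $\theta\geq0$ be the largest zero of $\psi_0$. Then $\psi=\psi_0(\theta+\cdot)$ is the exponent of an unkilled process with non-negative mean. By the Esscher transform, the two semi-groups are related by $P^0_t(x,dy)=(x/y)^\theta P_t(x,dy)$. Except in Section \ref{sec:ac}, we therefore assume that
\begin{equation}\label{eq:psi}
\psi(z)=z\phi(z),\qquad \phi(z)=\mathfrak m+\frac{\sigma^2}2z+\int_0^\infty\ell(zr)\,r\,\Pi(dr),
\end{equation}
where $\ell(z)=\int_0^1(1-e^{-zs})ds$, $\mathfrak m\geq0$, $\Pi$ is the L\'evy measure of $-\xi$, and $\phi\not\equiv0$. Processes without negative jumps are recovered by duality.

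The function $\phi$ is a Bernstein function, and $\phi(\infty)=\infty$ if and only if $\xi$ has unbounded variation. On $(0,\infty)$ the functions $\psi(v)/v$ and $h(v)$ are non-decreasing, while $\psi(v)/v^2$ and $h(v)/v^2$ are non-increasing. We use these facts without comment. The inverse $\Phi$ of $\psi$ is concave, and $\Phi(u)\geq c\sqrt u$ for $u\geq1$. We set
\[
A(u)=\int_0^u\arg\phi(iv)\,dv,\qquad u\geq0 .
\]
The notation $f\asymp g$ means that $f/g$ lies between two absolute positive constants. The constants $c,C$ may depend on $\psi$ and on fixed parameters, but not on the running variables.

\begin{lemma}\label{lem:est}
\begin{enumerate}
\item For $\Re z\geq0$ we have $|\psi(z)|\asymp\psi(|z|)$. Moreover $0\leq A'\leq\pi/2$.
\item For $v>0$ we have $v^2\phi'(v)\asymp h(v)$.
\item For $0\leq a<b$ we have $A(b)-A(a)\leq C\int_a^bh(v)\,dv/\psi(v)$. If $b\geq(1+\epsilon)a$, the reverse inequality holds with a constant depending only on $\epsilon>0$.
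\end{enumerate}
\end{lemma}

\begin{proof}
The function $\ell$ maps the closed first quadrant into itself and vanishes there only at $0$. It is equivalent to $z/2$ at $0$ and tends to $1$ at infinity, so $|\ell(z)|\asymp1\wedge|z|$. All the terms of \eqref{eq:psi} lie in the same quadrant, and (1) follows. Item (2) follows from $\ell'(s)\asymp1\wedge s^{-2}$. By (1),
\[
A'(v)\asymp\frac{\Im\phi(iv)}{\phi(v)}=\frac1{\psi(v)}\Big(\frac{\sigma^2v^2}2+\int(1-\cos vr)\,\Pi(dr)\Big),
\]
which gives the upper bound in (3). If $1+\epsilon\leq b/a\leq(1+\epsilon)^2$, then $\int_a^b(1-\cos vr)dv\geq c_\epsilon b(1\wedge b^2r^2)$. This gives the lower bound for such intervals, and every interval allowed in (3) splits into intervals of this kind.
\end{proof}

\subsection{A Barnes integral}
We recall the following facts from \cite{BYmom,PS18,PS21}. There is a positive random variable $V$ whose Mellin transform $M(z)=\E[V^z]$ is analytic and zero-free for $\Re z>-1$ and satisfies $M(z+1)=\phi(z+1)M(z)$. In the notation of \cite{PS18}, $M(z)=W_\phi(z+1)$. The laws $\nu_t$ of $tV$ form an entrance law, that is $\nu_sP_t=\nu_{s+t}$. We write $\nu_t(y)$ for their densities. Finally, uniformly for $a$ in compact subsets of $(-1,\infty)$,
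\begin{equation}\label{eq:stir}
\log|M(a+iv)|=-A(|v|)+O(\log(2+|v|)).
\end{equation}
This is the Stirling formula of \cite[Theorem 4.2]{PS18}, see also \cite[Section 2]{MS}. There it is stated with $\arg\phi(a+1+i\,\cdot)$ in place of $\arg\phi(i\,\cdot)$. The two integrals differ by $\int_0^{a+1}\log|\phi(s+iv)/\phi(s)|\,ds$, whose integrand lies between $0$ and $\log(1+|v|/s)$.

Let $m(x,z)=\int y^zP_1(x,dy)$ and
\[
G_z(w)=\frac{\Gamma(-w)\Gamma(w-z)}{\Gamma(-z)}\,\frac{M(z)}{M(w)},\qquad c_k(z)=\prod_{j=1}^k\frac{z-j+1}{\psi(j)} .
\]
The functional equations of $\Gamma$ and $M$ give
\begin{equation}\label{eq:rec}
G_z(w+1)=\frac{z-w}{\psi(w+1)}\,G_z(w).
\end{equation}
\emph{From now on $z=-\frac12+iu$.} By conjugation we may take $u\geq0$ in all estimates. Let $w=a+iv$, with $-\frac14\leq a\leq2$, be at distance at least $\frac14$ from the integers. By \eqref{eq:stir} and Stirling's formula,
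\begin{equation}\label{eq:size}
\log|G_z(w)|=S(v)+O(\log(2+u+|v|)),
\end{equation}
where $S(v)=A(|v|)-A(u)-\frac\pi2(|v|+|u-v|-u)$. The function $S$ is Lipschitz with constant $5$. It equals $A(v)-A(u)$ on $[0,u]$, and
\begin{equation}\label{eq:S}
S(v)\leq-A(u)-\tfrac\pi2|v|\quad(v\leq0),\qquad S(v)\leq-\tfrac\pi2(v-u)\quad(v\geq u).
\end{equation}

The next formulas extend those of \cite{BYmom} to complex powers. They are a short consequence of the facts just recalled, and we claim no novelty for them.

\begin{prop}\label{prop:mb}
For $\Re w=-\frac14$ we have, with absolute convergence,
\begin{equation}\label{eq:mel}
\int_0^\infty m(x,z)\,x^{-w-1}dx=G_z(w).
\end{equation}
For all $x>0$ and $n=0,1,\ldots$,
\begin{equation}\label{eq:mb}
m(x,z)=M(z)\sum_{k=0}^nc_k(z)x^k+\frac1{2\pi i}\int_{\Re w=n+1/2}G_z(w)x^wdw .
\end{equation}
If $\phi(\infty)=\infty$, the last integral tends to $0$ as $n\to\infty$.
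\end{prop}

\begin{proof}
The identity $\nu_sP_1=\nu_{s+1}$ reads $\E[m(sV,z)]=M(z)(1+s)^z$. Multiply it by $s^{-w-1}$ and integrate over $s>0$. This gives \eqref{eq:mel} whenever $-1<\Re z<\Re w<0$. Fubini's theorem is justified by the case of real $z$ and $w$. Since $G_z$ decays exponentially on vertical lines, Mellin inversion gives, for almost every $x$,
\[
m(x,z)=\frac1{2\pi i}\int_{\Re w=-1/4}G_z(w)x^wdw .
\]
The same holds with $-\frac34$ in place of $z$. As $x\mapsto P_1(x,\cdot)$ is weakly continuous, Fatou's lemma shows that $m(\cdot,-\frac34)$ is locally bounded. By uniform integrability $m(\cdot,z)$ is continuous, and the inversion formula holds for every $x$.

Moving the contour to the right across the poles of $\Gamma(-w)$ gives \eqref{eq:mb}. For $\Re w=\frac12$ and $j\geq1$, Lemma \ref{lem:est} gives $|z-w-j+1|/|\psi(w+j)|\leq C_z/\phi(j)$. The last claim now follows from \eqref{eq:rec}.
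\end{proof}

We shall use Plancherel's formula in the form
\begin{equation}\label{eq:pl}
\int_0^\infty|(y\partial_y)^np_1(x,y)|^2dy=\frac1{2\pi}\int_\R|z+1|^{2n}|m(x,z)|^2du .
\end{equation}

\section{Absolute continuity of the semi-group}\label{sec:ac}

In this section $\xi$ is an arbitrary, possibly killed, L\'evy process. Its potential measure is $U(dy)=\int_0^\infty e^{-s}\P(\xi_s\in dy)ds$. We call $\xi$ \emph{elementary} if $\sigma=0$ and its L\'evy measure is finite. Then $\xi$ has a drift $d$, and $X$ moves at speed $d$ between its jumps. If $x+dt>0$, the paths with no jump put an atom of $P_t(x,\cdot)$ at $x+dt$.

\begin{thm}\label{thm:ac}
For all $t,x>0$, the measure $P_t(x,\cdot)$, with this atom removed if $\xi$ is elementary, is absolutely continuous with respect to the image of $U$ under $y\mapsto xe^y$. Moreover, the following are equivalent.
\begin{enumerate}[(i)]
\item $P_t(x,\cdot)$ has a density for all $t,x>0$.
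\item $\xi$ is not elementary and $U$ is absolutely continuous.
\item $(t,x)\mapsto P_t(x,\cdot)$ is continuous in total variation on $(0,\infty)^2$.
\item For all $t>0$, $P_t$ maps bounded Borel functions to continuous functions on $(0,\infty)$.
\end{enumerate}
\end{thm}

The equivalence of (i) and (iv) is the analogue of a theorem of Hawkes \cite{Hawkes} for L\'evy processes. The implication from (ii) to (i) is false for L\'evy processes, see Section \ref{sec:ex}. We start with a lemma. Let $E_s$ be the event that $s<\zeta$ and that either $\sigma>0$ or $\xi$ jumps during $(0,s]$.

\begin{lemma}\label{lem:cond}
For each $s>0$ there is a Borel function $k_s\geq0$ such that
\[
\P(E_s,\ \xi_s\in dy,\ I_s\in dr)=k_s(y,r)\,\P(\xi_s\in dy)\,dr .
\]
\end{lemma}

\begin{proof}
We may ignore the killing. It suffices to condition on data which determine $\xi_s$ and leave $I_s$ with a density.

If $\sigma>0$, write $\xi_r=\xi'_r+N\sin(\pi r/s)$ on $[0,s]$, where $N$ is a non-degenerate Gaussian variable independent of $\xi'$. Given $\xi'$, the value $\xi_s$ is fixed and $I_s$ is a smooth function of $N$ with positive derivative.

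If $\sigma=0$, it is enough to work, for each $\epsilon>0$, on the event that some jump in $(0,s]$ exceeds $\epsilon$ in absolute value. Let $\xi'$ be $\xi$ with these large jumps removed. Condition on $\xi'$, on the number and sizes of the large jumps, and on all their times except the first one, $T$. Then $\xi_s$ is fixed and $T$ is uniform on an interval. If $\Delta$ is the size of the first large jump, then
\[
I_s=\mathrm{const}+(1-e^{\Delta})\int_0^Te^{\xi'_r}dr ,
\]
which is a bi-Lipschitz function of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ac}]
Take $X_0=1$. The Markov property of $\xi$ at time $s$ and the lemma give
\begin{equation}\label{eq:dec}
\P(X_t\in B,\ E_s,\ I_s<t)=\int\P(\xi_s\in dy)\int_0^\infty k_s(y,t-r)P_r(e^y,B)\,dr,
\end{equation}
with $k_s(y,r)=0$ for $r\leq0$. Undoing the time change, we have for Borel $N\subset\R$
\begin{equation}\label{eq:pot}
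\int_0^\infty P_r(e^y,e^N)\,dr=\E\int_0^\zeta e^{y+\xi_v}\mathbb I_N(y+\xi_v)\,dv .
\end{equation}
This vanishes if and only if $U(N-y)=0$.

Suppose that $U(N)=0$. Then $\E[U(N-\xi_s);s<\zeta]\leq e^sU(N)=0$, so \eqref{eq:dec} vanishes for $B=e^N$. As $s$ runs over the rationals, the events $E_s\cap\{I_s<t\}$ cover the event that $X$ is alive at time $t$, except when $\sigma=0$ and $\xi$ has no jump in $(0,\tau(t))$. This exception is a null event unless $\xi$ is elementary. In the elementary case $\tau(t)$ is deterministic on it, so almost surely there is no jump at $\tau(t)$ either, and $X_t=1+dt$. With \eqref{eq:sc}, this proves the first assertion, and (ii) implies (i). Conversely, (i) excludes the atom and gives the absolute continuity of $U$ by \eqref{eq:pot}.

Assume (ii). The measure \eqref{eq:dec} differs from $P_t(1,\cdot)$ by a mass of at most $\P(I_s\geq t)$, which tends to $0$ with $s$. It is continuous in $t$ for the total variation norm, because translations act continuously on $L^1$. Hence so is $P_t(1,\cdot)$. Dilations also act continuously on $L^1$, and \eqref{eq:sc} gives (iii). Clearly (iii) implies (iv).

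Assume (iv), and let $N$ be Lebesgue null. Then $U(N-y)=0$ for almost every $y$. By \eqref{eq:pot}, for almost every $r$ the continuous function $y\mapsto P_r(e^y,e^N)$ vanishes almost everywhere, hence at $y=0$. Thus $U(N)=0$. If $\xi$ were elementary, the first assertion would show that, for large $b$, the function $x\mapsto P_t(x,\{b\})$ is positive at $x=b-dt$ and zero elsewhere. This contradicts (iv), so (ii) holds.
\end{proof}

\begin{remark}
A one-sided L\'evy process with non-monotone paths has an absolutely continuous potential measure, see \cite[Chapter VII]{Bertoin}. Its Lamperti transform therefore has densities as soon as $\sigma>0$ or the L\'evy measure is infinite.
\end{remark}

\section{Smoothness of the densities}\label{sec:sm}

We return to the setting \eqref{eq:psi}.

\begin{thm}\label{thm:sm}
The following are equivalent.
\begin{enumerate}[(i)]
\item Condition \eqref{S} holds.
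\item For one, and then every, $t>0$, the measures $P_t(x,\cdot)$ have densities and
\[
\sup_{0<x\leq R}\int_0^\infty|(y\partial_y)^np_t(x,y)|^2dy<\infty\qquad\text{for all }n\geq0,\ R>0 .
\]
\end{enumerate}
In this case $(t,x,y)\mapsto p_t(x,y)$ is infinitely differentiable on $(0,\infty)^3$, and
\begin{equation}\label{eq:inv}
p_t(x,y)=\frac1{2\pi}\int_\R m(x/t,z)\,t^zy^{-z-1}du ,
\end{equation}
where $m$ is given by \eqref{eq:mb}.
\end{thm}

By \eqref{eq:sc} we may take $t=1$. We prove an upper and a lower bound on $m$ separately. For $K\geq1$, let $\omega_K=\omega_K(u)$ solve $\omega_K+\psi(\omega_K)/K=u$, so that $\omega_1=\omega$. For large $u$,
\begin{equation}\label{eq:om}
\omega\leq\omega_K\leq K\omega,\qquad \omega_K\geq c\sqrt u,\qquad u-\omega_K=\psi(\omega_K)/K\geq c\,\omega_K .
\end{equation}

\begin{lemma}\label{lem:up}
Let $R\geq1$ and $j\geq0$. There are constants $K$ and $C$ such that, for large $u$,
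\[
\sup_{0<x\leq R}|(x\partial_x)^jm(x,z)|\leq u^C\Big(e^{A(\omega_K)-A(u)}+2^{-\log^2u}\Big).
\]
\end{lemma}

\begin{proof}
Put $v_0=\omega_K$, $L=u-v_0$ and $N=\lceil\log^2u\rceil$. By \eqref{eq:om}, $N+1\leq L$ for large $u$. We use \eqref{eq:mb} with $n=0$. The term $M(z)$ satisfies the bound by \eqref{eq:stir}. The operator $(x\partial_x)^j$ only multiplies the integrand by $w^j$.

Replace the line of integration by three pieces: the half-line $\Re w=\frac12$, $\Im w\leq v_0$, then the segment from $\frac12+iv_0$ to $N+\frac12+iv_0$, then the half-line $\Re w=N+\frac12$, $\Im w\geq v_0$. No pole is crossed. By \eqref{eq:size} and \eqref{eq:S}, the first piece contributes at most $u^Ce^{A(v_0)-A(u)}$.

Let $w=a+iv$ with $\frac12\leq a\leq N+\frac12$ and $v\geq v_0$. By \eqref{eq:rec} and Lemma \ref{lem:est}, replacing $w$ by $w+1$ multiplies $|G_z(w)x^w|$ by at most
\[
\frac{C_0R\,(|u-v|+N+1)}{\psi(v)},
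\]
where $C_0$ is absolute. For $v\leq u+L$ this is at most $2C_0RL/\psi(v_0)=2C_0R/K$. We choose $K\geq4C_0R$, so that it is at most $\frac12$. By \eqref{eq:size}, the segment then contributes at most $u^Ce^{A(v_0)-A(u)}$, and the part $v\leq u+L$ of the last half-line at most $u^C2^{-N}$.

For $v>u+L$ the multiplier is bounded by a constant $C_1\geq1$. By \eqref{eq:S}, this part contributes at most $u^CC_1^Ne^{-L}$. It is negligible because $L\geq c\sqrt u$.
\end{proof}

\begin{lemma}\label{lem:low}
For every $D>0$ there are constants $R$ and $C$ such that, for all large $u$ satisfying $A(u)-A(\omega(u))\leq D\log u$,
\[
\int_0^R|m(x,z)|\,x^{-3/4}dx\geq u^{-C}.
\]
\end{lemma}

\begin{proof}
Put $v_0=\omega(u)$ and $N=\lceil\log u\rceil$. Define
\[
g(w)=e^{(w-iv_0)^2/N},\qquad \chi(x)=\frac1{2\pi i}\int_{\Re w=-1/4}\frac{g(w)}{G_z(w)}\,x^{-w}dw .
\]
By \eqref{eq:mel} and Fubini's theorem,
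\begin{equation}\label{eq:test}
\int_0^\infty m(x,z)\chi(x)\frac{dx}x=\frac1{2\pi i}\int_{\Re w=-1/4}g(w)\,dw=\frac{\sqrt{\pi N}}{2\pi}\geq\frac14 .
\end{equation}
For $w=-\frac14+iv$, the hypothesis, \eqref{eq:size} and the Lipschitz property of $S$ give
\begin{equation}\label{eq:gG}
\Big|\frac{g(w)}{G_z(w)}\Big|\leq(u+|v|)^C\exp\Big(5|v-v_0|-\frac{(v-v_0)^2}N\Big).
\end{equation}
The integral of the right-hand side over $v$ is at most $u^{C_2}$, for some constant $C_2$, because $N\leq1+\log u$. Hence
\begin{equation}\label{eq:chi1}
|\chi(x)|\leq u^{C_2}x^{1/4}.
\end{equation}

The function $1/G_z$ is analytic for $\Re w>-1$, so we may move the contour to the right by $N$. We have $|g(w+N)|\leq e^N|g(w)|$ and, by \eqref{eq:rec},
\[
\frac1{G_z(w+N)}=\frac1{G_z(w)}\prod_{j=1}^N\frac{\psi(w+j)}{z-w-j+1}.
\]
Suppose first that $|v-v_0|\leq\frac12\min(v_0,u-v_0)$. Then each factor has modulus at most $C\psi(2v_0)/(u-v_0)$. Since $u-v_0=\psi(v_0)$, this is bounded by an absolute constant $C_3\geq1$.

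For the other values of $v$, the denominators have modulus at least $\frac14$, so each factor is at most $C(u+|v|)^2$. Here $|v-v_0|\geq c\sqrt u$ by \eqref{eq:om}, and the Gaussian factor in \eqref{eq:gG} makes the integral over these $v$ tend to $0$. Therefore, for large $u$,
\begin{equation}\label{eq:chi2}
|\chi(x)|\leq u^{C_2}(eC_3)^Nx^{1/4-N}.
\end{equation}

Take $R=C_3e^{C_2+2}$. We have $|m(x,z)|\leq m(x,-\frac12)$, and $\int_0^\infty m(x,-\frac12)x^{-3/4}dx$ is finite by \eqref{eq:mel}. So \eqref{eq:chi2} shows that the part $x>R$ of the integral \eqref{eq:test} is $O(1/u)$. The part $x\leq R$ thus has modulus at least $\frac18$, and \eqref{eq:chi1} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sm}]
Assume \eqref{S}. By \eqref{eq:om}, the integral of $h/\psi$ over $[\omega,\omega_K]$ is bounded by a constant times its integral over $[\omega_K,(1+c)\omega_K]$, and the latter interval is contained in $[\omega_K,u]$. Lemma \ref{lem:est}(3) then gives
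\[
A(u)-A(\omega_K)\geq c\int_{\omega}^u\frac{h(v)}{\psi(v)}dv .
\]
By Lemma \ref{lem:up}, each $(x\partial_x)^jm(x,z)$ decays faster than any power of $|u|$, uniformly in $x\leq R$. For bounded $u$ it is bounded, by \eqref{eq:mb}. Mellin inversion gives \eqref{eq:inv} and the joint smoothness, and \eqref{eq:pl} gives (ii).

Assume that \eqref{S} fails. By Lemma \ref{lem:est}(3), and because $A$ is Lipschitz and $\omega$ is increasing, the hypothesis of Lemma \ref{lem:low} holds for some $D$ on intervals $[u_k,u_k+1]$ with $u_k\to\infty$. Integrate its conclusion over such an interval and apply the Cauchy--Schwarz inequality. We get
\[
u_k^{\,n}(u_k+1)^{-C}\leq4R^{1/4}\sup_{0<x\leq R}\Big(\int_\R u^{2n}|m(x,z)|^2du\Big)^{1/2}.
\]
For $n>C$ the left-hand side is unbounded, so (ii) fails by \eqref{eq:pl}.
\end{proof}

\begin{cor}\label{cor:sm}
For \eqref{S} it is necessary that $h(u)/\log u\to\infty$, and it is sufficient that $h(u)/\log^2u\to\infty$. If $\xi$ has bounded variation, the first condition is necessary and sufficient.
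\end{cor}

\begin{proof}
Since $u-\omega=\psi(\omega)\geq c\,\omega$, the integral in \eqref{S} lies between $c\,h(u)/\phi(u)$ and $h(u)$. In the case of bounded variation, $\phi$ is bounded. In general, $\ell(s)\leq1\wedge s$ and the Cauchy--Schwarz inequality on $\{r\leq1\}$ give
\begin{equation}\label{eq:ph}
\phi(u)\leq C\big(1+\sqrt{h(u)}\big).\qedhere
\end{equation}
\end{proof}

\section{Series expansions of the densities}\label{sec:se}

\subsection{A power series in the starting point}

\begin{thm}\label{thm:se}
Condition \eqref{E} holds if and only if, for one and then every $t>0$, the map $x\mapsto P_t(x,\cdot)$ is the restriction to $(0,\infty)$ of an entire function with values in $L^2(dy)$. In this case
\begin{equation}\label{eq:ser}
p_t(x,y)=\sum_{k=0}^\infty\frac{x^k}{\psi(1)\cdots\psi(k)}\,\frac{\partial^k}{\partial t^k}\nu_t(y).
\end{equation}
The series converges in $L^2(dy)$. It also converges, with all its derivatives, locally uniformly in $(t,x,y)\in(0,\infty)\times\C\times(0,\infty)$.
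\end{thm}

We first put \eqref{E} in a form adapted to \eqref{eq:stir}, and then bound the coefficients.

\begin{lemma}\label{lem:E}
Condition \eqref{E} is equivalent to $A(u)/\Phi(u)\to\infty$, and it implies $\phi(\infty)=\infty$.
\end{lemma}

\begin{proof}
If $\phi(\infty)<\infty$, then $h(v)=o(v)$ and $A(u)\leq\frac\pi2\phi(\infty)\Phi(u)$, so both conditions fail. Suppose that $\phi(\infty)=\infty$, so that $k=\Phi(u)\leq u$ for large $u$. By Lemma \ref{lem:est} and an integration by parts,
\[
A(u)\asymp A_1=\int_0^u\log\frac{\phi(u)}{\phi(v)}dv,\qquad \int_0^u\frac{h(v)}vdv\asymp B=\int_0^u(\phi(u)-\phi(v))dv .
\]
Fix $L>1$. If $\phi(u)>L\phi(k)$, then $A_1\geq k\log L$. Otherwise, since $u=k\phi(k)$, we have $A_1\geq B/\phi(u)\geq kB/(Lu)$. Hence $B/u\to\infty$ implies $A_1/k\to\infty$.

Conversely, suppose that $B\leq Lu$ for some large $u$, and put $v_1=2Lu/\phi(u)$. For $v_1\leq v\leq u$ we have $\phi(u)-\phi(v)\leq B/v\leq\phi(u)/2$. So this range contributes at most $2B/\phi(u)\leq v_1$ to $A_1$. For $v\leq v_1$, concavity gives $\phi(v)\geq v\phi(u)/(2v_1)$, and this range contributes at most $2v_1$. Thus $A_1\leq3v_1\leq6Lk$.
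\end{proof}

\begin{lemma}\label{lem:ck}
Suppose that $\phi(\infty)=\infty$, and let $R\geq1$ and $K=4e^2R$. For large $u$,
\[
\sum_{k\geq0}|c_k(z)|R^k\leq2e^{K\Phi(u)}.
\]
\end{lemma}

\begin{proof}
Since $\psi(j)\geq(j/k)^2\psi(k)$ for $j\leq k$, we have $|c_k(z)|R^k\leq(e^2R(u+k)/\psi(k))^k$. Let $k_0=\Phi(Ku)$. Then $k_0\leq K\Phi(u)$, and $k_0\leq u$ for large $u$. If $k\geq k_0$ and $u$ is large, the bound is at most $2^{-k}$. If $k<k_0$, then $\psi(k)\geq(k/k_0)^2Ku$, and the bound is at most $2^{-k}(k_0/k)^{2k}\leq2^{-k}e^{k_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:se}]
Take $t=1$ and assume \eqref{E}. By Proposition \ref{prop:mb}, we have $m(x,z)=M(z)\sum_kc_k(z)x^k$. By \eqref{eq:stir} and the two lemmas, for each $R$ and large $|u|$,
\[
|M(z)|\sum_k|c_k(z)|R^k\leq e^{-\Phi(|u|)}\leq e^{-c\sqrt{|u|}}.
\]
We may therefore invert the Mellin transform term by term. The transform of $\partial_t^k\nu_t$ at $t=1$ is $z(z-1)\cdots(z-k+1)M(z)$. This gives \eqref{eq:ser}, with the stated convergence.

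Conversely, suppose that $p_1(x,\cdot)=\sum_kx^kq_k$ with $\|q_k\|_2^{1/k}\to0$. Let $\hat q_k$ be the Mellin--Plancherel transform of $q_k$. For almost every $u$, the series $\sum_kx^k\hat q_k(z)$ is entire in $x$ and equals $m(x,z)$ at all rational $x>0$. Letting $x\to0$ in \eqref{eq:mb} identifies the coefficients: $\hat q_k(z)=M(z)c_k(z)$.

For $u$ large, take $k=\lfloor\Phi(u)\rfloor$. At the points $z$ with imaginary part in $[u,u+1]$ we have $|c_k(z)|\geq(u/\psi(k))^k\geq1$. By \eqref{eq:stir}, it follows that $\|q_k\|_2\geq u^{-C}e^{-A(u)}$. Since $\log u=o(\Phi(u))$, we conclude that $A(u)/\Phi(u)\to\infty$. This is \eqref{E}, by Lemma \ref{lem:E}.
\end{proof}

\subsection{The eigenfunction expansion}
The Ornstein--Uhlenbeck process associated with $X$ is $e^{-t}X_{e^t-1}$. Its kernel is $P_{1-e^{-t}}(e^{-t}x,dy)$ and its invariant law is $\nu_1$. Assume that $\phi(\infty)=\infty$. Then $h(\infty)=\infty$ by \eqref{eq:ph}, and $A(u)\geq c\int_1^u\sqrt{h(v)}\,dv/v$ for large $u$. So $M(z)$ decays faster than any power of $|u|$, and $\nu_1$ is smooth. The eigenfunctions, and their dual functions with respect to the Lebesgue measure, are \cite{PS21}
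\[
\Pn_n(x)=\sum_{k=0}^n(-1)^k\binom nk\frac{x^k}{M(k)},\qquad w_n(y)=\frac1{n!}\big(y^n\nu_1(y)\big)^{(n)}.
\]
Put $\Theta=\liminf_{u\to\infty}A(u)/u$ and $T=-\log\sin\Theta\in[0,\infty]$. The first half of the next statement is essentially due to Patie and Savov \cite{PS21}. The second half shows that their threshold is exact.

\begin{thm}\label{thm:ei}
Suppose that $\phi(\infty)=\infty$. If $t>T$, then for all $x>0$
\begin{equation}\label{eq:ei}
p_{1-e^{-t}}(e^{-t}x,y)=\sum_{n=0}^\infty e^{-nt}\Pn_n(x)w_n(y),
\end{equation}
in $L^2(dy)$ and locally uniformly. If $0<t<T$, then the terms of this series are unbounded in $L^2(dy)$ for $x=0$ and for almost every $x>0$.
\end{thm}

\begin{proof}
The Mellin transform of $w_n$ is $(-1)^n\binom znM(z)$. With $r=e^{-t}$, Proposition \ref{prop:mb} shows that the transform of the kernel is
\[
M(z)\sum_k\binom zk\frac{(rx)^k(1-r)^{z-k}}{M(k)}=M(z)\sum_nr^n(-1)^n\binom zn\Pn_n(x).
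\]
Here we have expanded a function of $r$ which is analytic in the unit disc. Lemma \ref{lem:ck}, with $u=n$, gives
\begin{equation}\label{eq:Pn}
\max_{|x|\leq R}|\Pn_n(x)|\leq2e^{K\Phi(n)}=e^{o(n)}.
\end{equation}

Let $t>T$ and $r<\rho<\sin\Theta$. On the circle $|s|=\rho$ we have $|\arg(1-s)|\leq\arcsin\rho$. Cauchy's estimate for $(1-s)^z$ gives $|\binom zn|\leq C\rho^{-n}e^{|u|\arcsin\rho}$. By \eqref{eq:stir} and \eqref{eq:Pn}, the series of transforms is dominated by an exponentially decreasing function of $|u|$. This proves \eqref{eq:ei}.

Let $0<t<T$ and $\sin\Theta<\rho<\rho'<r$. Suppose that $\|w_n\|_2=O(\rho'^{-n})$. Summing the transforms against $s^n$, we find that $(1-s)^zM(z)$ is square integrable in $u$ whenever $|s|=\rho$. Choosing $s$ with $\arg(1-s)=-\arcsin\rho$ gives $\int_0^\infty e^{2u\arcsin\rho}|M(z)|^2du<\infty$. This contradicts \eqref{eq:stir}, since $A$ is Lipschitz and $\Theta<\arcsin\rho$.

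Hence $\|w_n\|_2\geq\rho'^{-n}$ along a sequence, which settles the case $x=0$, where $\Pn_n(0)=1$. By \eqref{eq:Pn} and Cartan's minimum modulus estimate \cite[Chapter I, Theorem 11]{Levin}, $n^{-1}\log|\Pn_n|$ tends to $0$ in measure on every bounded real interval. Along a subsequence of our sequence it tends to $0$ almost everywhere, and the proof is complete.
\end{proof}

\section{Some concluding remarks}\label{sec:rem}

\subsection{Branching processes and Wright functions}
Let $0<\kappa<1$ and $\beta\geq\kappa$, and take $\phi(z)=\Gamma(\kappa z+\beta)/\Gamma(\kappa z+\beta-\kappa)$. Up to a linear time change and the reduction of Section \ref{sec:one}, this corresponds to the dual of $Y^\kappa$, where $Y$ is the self-similar branching process with immigration of \cite{Patie} and $\beta=(1+\kappa)\delta$. Here $h(v)$ is of order $v^{1+\kappa}$, so \eqref{E} holds. Moreover $M(z)=\Gamma(\kappa z+\beta)/\Gamma(\beta)$, so that $V$ is the $\kappa$-th power of a gamma variable. Expanding $\nu_t$ in \eqref{eq:ser} gives, with $a_n=(\beta+n)/\kappa$,
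\[
p_t(x,y)=\frac1{\kappa y}\sum_{n=0}^\infty\frac{(-1)^n(y/t)^{a_n}}{n!\,\Gamma(a_n)}\;
{}_1\Psi_1\left(\left.\begin{array}{c}(1,a_n)\\(\kappa,\beta)\end{array}\right|-\frac xt\right).
\]
This is the series of Wright functions found in \cite{Patie} by means of the branching property.

\subsection{Three examples}\label{sec:ex}
Let $\sigma=0$ and let $\Pi$ have mass $9^k$ at the point $2^{-3^k}$, for $k\geq1$. At $u_k=2\pi\,2^{3^k}$ we have $\Re\psi(iu_k)\to0$. So the characteristic function of $\xi_t$ does not vanish at infinity, and $\xi_t$ has no density for any $t$. However, $\xi$ has bounded variation and $h(u)\geq c\log^2u$. By Corollary \ref{cor:sm}, $X$ has infinitely differentiable densities at all times.

If $\sigma=0$ and $\Pi(r,\infty)\sim1/r$ at $0$, then \eqref{S} holds and \eqref{E} fails. The densities are smooth, but \eqref{eq:ser} does not converge in $L^2(dy)$ for all $x$.

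If $\sigma=0$ and $\Pi(r,\infty)\sim r^{-1}\log(1/r)$ at $0$, then \eqref{E} holds, while $A(u)$ is of order $u/\log u$ and $T=\infty$. The power series \eqref{eq:ser} converges at every time, whereas the eigenfunction expansion \eqref{eq:ei} diverges at every time.

\subsection{What is left open}
Theorem \ref{thm:ac} covers all pssMp, but Theorems \ref{thm:sm}, \ref{thm:se} and \ref{thm:ei} need one-sided jumps. Their proofs move contours far into a half-plane where $M$ is analytic and zero-free, and in general there is no such half-plane when jumps of both signs occur. We have no criterion for smoothness in that case. Also, as in the Hartman--Wintner theory \cite{KS}, the regularity in Theorem \ref{thm:sm} is global in $y$. When \eqref{S} fails, we do not decide whether a singularity occurs at a finite point.

\end{document}
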